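\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{hyp}{Hypothesis}

\begin{document}

\title{Persistence of a population spreading across sink habitats:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A population distributed over several sinks can grow exponentially if the
environment varies in time and individuals migrate. Bena\"im, Lobry, Sari and
Strickler computed the limits of its growth rate for small and large values of
the period and of the migration strength, and deduced the exact threshold for
this dispersal-induced growth. We give a short, self-contained proof of these
theorems. One elementary lemma on linear equations replaces both the averaging
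theorem and Tikhonov's theorem, and the three singular limits follow from it by
rescaling time. The coefficients need only be bounded and measurable. The same
lemma applies in a stochastic environment.\\
{\bf Keywords}. Dispersal-induced growth. Sinks. Periodic linear cooperative
systems. Principal Lyapunov exponent. Perron vector. Stochastic environment.
\end{abstract}

\tableofcontents

\section{Introduction}

A habitat patch is a \emph{sink} if a population confined to it dies out. One
might expect the same fate for a population that moves among sinks only. In a
varying environment this is false, as Holt \cite{Holt} and Jansen and Yoshimura
\cite{Jansen} observed: the patches need not be unfavorable at the same time, and
migration lets the population profit from each good season. Katriel
\cite{Katriel} named this effect \emph{dispersal-induced growth} (DIG).

In the linear model with period $T$ and migration strength $m$, all patches share
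one growth rate $\Lambda(m,T)$. For continuous local growth rates and constant
symmetric migration, Katriel showed that DIG is decided by the sign of the time
average $\chi$ of the best local growth rate. He relied on results of Liu, Lou
and Song \cite{Liu}, which include the limits $T\to0$ and $T\to\infty$ for
continuous coefficients. The limit $T\to\infty$ was also obtained by Carmona
\cite{Carmona}, and limits in the dispersal rate were studied by Zhang and Zhao
\cite{ZZ}. Bena\"im, Lobry, Sari and Strickler \cite{BLSS} allowed piecewise
continuous coefficients and asymmetric, time-dependent migration. Their main
results are
\begin{itemize}
\item the limits of $\Lambda(m,T)$ as $T$ or $m$ tends to $0$ or $\infty$
\cite[Theorem 4]{BLSS};
\item the equality $\sup_{m,T}\Lambda(m,T)=\chi$, and hence the criterion for DIG
\cite[Theorem 6]{BLSS}.
\end{itemize}
Their proof studies a nonlinear equation on the simplex, by the method of
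averaging and by a version of Tikhonov's theorem with inner layers.

More elementary arguments are known for piecewise constant coefficients.
Monmarch\'e, Schreiber and Strickler \cite{MSS} expand $\Lambda$ for small and
large $T$, in the latter case by multiplying the Perron projections of the
seasons. The DIG criterion is recovered in \cite{BLSSnet} by comparison along
circuits of the migration network, where the extension of that method to
piecewise continuous coefficients is left open.

Here we prove both theorems of \cite{BLSS} in full, from a single observation
(Lemma \ref{key}): \emph{if the averages of the matrix over the recent past are
close to an irreducible Metzler matrix $B$, then the present distribution of the
population is close to the Perron vector of $B$.} Each of the regimes $T\to0$,
$T\to\infty$ and $m\to\infty$ is a choice of $B$ and of a unit of time. Apart
from standard real analysis, the periodic case uses only the Perron--Frobenius
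theorem.

The closest precedent is the note \cite{BLSSnote}, which treats the limits in $T$
for matrices depending continuously on a Feller process. It shows that limit
points of the invariant measures are invariant under the averaged or the frozen
flow, using Birkhoff's contraction theorem and the Freidlin--Wentzell averaging
principle. Our lemma can be seen as a pathwise, linear counterpart of that
argument. Its two steps are classical ideas. The first is continuous dependence
when only the integrals of the coefficients converge \cite{KV}, which we prove by
the usual substitution of averaging theory \cite{SVM}. The second is the
uniqueness of solutions that are positive for all negative times, familiar from
the theory of principal Floquet bundles \cite{HP,LLW}. Our contribution is to
combine them in one statement that yields all three limits.

Section \ref{PE} describes the model and Section \ref{Results} states the
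results. The proofs are in Section \ref{Proofs}, and Section \ref{Discussion}
compares them with the earlier ones. Appendix \ref{PFT} states the
Perron--Frobenius theorem in the form we use.

\section{Periodic environment}\label{PE}

\subsection{The model}

The vector $x=(x_1,\dots,x_n)^\top$ of population sizes in $n\ge2$ patches obeys
\begin{equation}\label{model}
\frac{dx}{dt}=A(t/T)x,\qquad A(\tau)=R(\tau)+mL(\tau),\qquad m,T>0.
\end{equation}
The diagonal matrix $R$ carries the vector $r=(r_1,\dots,r_n)^\top$ of local
growth rates. The matrix $L=(\ell_{ij})$ is a \emph{migration matrix}: it is
Metzler (that is, $\ell_{ij}\ge0$ for $i\ne j$) and each column has sum zero.

\begin{hyp}\label{H1}
The functions $r_i$ and $\ell_{ij}$ are $1$-periodic, bounded and measurable.
\end{hyp}

\begin{hyp}\label{H2}
For almost every $\tau$, the matrix $L(\tau)$ is irreducible: for each nonempty
proper set $S$ of patches, $\ell_{ij}(\tau)>0$ for some $j\in S$ and $i\notin S$.
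\end{hyp}

These hypotheses are in force except where the environment is random. They are
weaker than those of \cite{BLSS}, where the coefficients are piecewise continuous
with one-sided limits and every $L(\tau)$ is irreducible. Solutions are locally
absolutely continuous, and differential equations hold almost everywhere.

We write $x\ge0$ if all coordinates are nonnegative, $x>0$ if moreover $x\ne0$,
and $x\gg0$ if all are positive. We set $|x|=\sum_i|x_i|$, with operator norm
$\|\cdot\|$, and $\Delta=\{x\ge0:|x|=1\}$. A bar denotes the mean over one
period. Since the columns of $L$ have sum zero, a solution $x(t)>0$ satisfies
\begin{equation}\label{total}
\frac{d}{dt}\ln|x(t)|=\Big\langle r(t/T),\frac{x(t)}{|x(t)|}\Big\rangle .
\end{equation}

\subsection{The growth rate}

Let $\Phi(t)$ be the fundamental matrix of \eqref{model} with $\Phi(0)=I$, let
$\mu$ be the spectral radius of $\Phi(T)$, and define the \emph{growth rate}
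$$\Lambda(m,T)=\frac1T\ln\mu .$$
The following facts are known (see \cite[Proposition 1 and Theorem 8]{BLSS}). We
prove them again in Section \ref{P1}.

\begin{propo}\label{growth}
If $x(0)>0$, then $x(t)\gg0$ for all $t>0$, and $\frac1t\ln x_i(t)\to\Lambda(m,T)$
as $t\to\infty$ for every $i$. There is a solution $x^*\gg0$ on $\mathbb R$ with
$x^*(t+T)=\mu x^*(t)$, and
\begin{equation}\label{formula}
\Lambda(m,T)=\int_0^1\langle r(\tau),\theta(\tau)\rangle\,d\tau,
\qquad\mbox{where}\quad
\theta(\tau)=\frac{x^*(T\tau)}{|x^*(T\tau)|}\in\Delta .
\end{equation}
\end{propo}

\subsection{The DIG threshold}

\begin{Def}[Katriel \cite{Katriel}]
Patch $i$ is a sink if $\overline r_i<0$. DIG occurs if every patch is a sink
and $\Lambda(m,T)>0$ for at least one pair $(m,T)$.
\end{Def}

The integrand in \eqref{formula} is a convex combination of the $r_i(\tau)$. This
gives the bound of \cite{Katriel,BLSS}:
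\begin{equation}\label{upper}
\Lambda(m,T)\le\chi:=\int_0^1\max_i r_i(\tau)\,d\tau .
\end{equation}

\section{Results}\label{Results}

\subsection{Definitions and notations}

For an irreducible Metzler matrix $B$, let $\lambda(B)$ be its Perron root and
$v(B)\in\Delta$ its Perron vector (Appendix \ref{PFT}). Let $R={\rm diag}(r)$,
let $L$ be an irreducible migration matrix, and consider the equation
$(R+mL)v=\lambda v$ for $v=v(R+mL)$. Adding its rows gives
\begin{equation}\label{sum}
\lambda(R+mL)=\langle r,v(R+mL)\rangle .
\end{equation}
Its $i$th row gives $\lambda v_i\ge(r_i+m\ell_{ii})v_i$. Hence
\begin{equation}\label{diag}
\max_i\,(r_i+m\ell_{ii})\le\lambda(R+mL)\le\max_i r_i .
\end{equation}
Taking $r=0$ in \eqref{sum} shows that $\lambda(L)=0$, so $v(L)$ is the only
vector of $\Delta$ in the kernel of $L$. The mean $\overline L$ is irreducible,
because $\overline\ell_{ij}=0$ forces $\ell_{ij}=0$ almost everywhere when
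$i\neq j$. We put $p(\tau)=v(L(\tau))$ and $q=v(\overline L)$.

\subsection{Asymptotics of $\Lambda(m,T)$ for large or small $m$ and $T$}

\begin{theorem}\label{limits}
The following limits hold, the other parameter being fixed.
\begin{enumerate}
\item {\bf (Fast regime)}
$\displaystyle\Lambda(m,0):=\lim_{T\to0}\Lambda(m,T)
=\lambda\big(\overline R+m\overline L\big)$.
\item {\bf (Slow regime)}
$\displaystyle\Lambda(m,\infty):=\lim_{T\to\infty}\Lambda(m,T)
=\overline{\lambda(R+mL)}$.
\item {\bf (Slow migration)}
$\displaystyle\lim_{m\to0}\Lambda(m,T)=\max_i\overline r_i$.
\item {\bf (Fast migration)}
$\displaystyle\lim_{m\to\infty}\Lambda(m,T)=\sum_i\overline{p_ir_i}$.
\end{enumerate}
\end{theorem}

\begin{proof}
See Section \ref{P3} for items 1, 2 and 4, and Section \ref{P4} for item 3.
\end{proof}

The double limits of \cite[Proposition 5]{BLSS} follow.

\begin{propo}\label{double}
As $m\to0$, $\Lambda(m,0)\to\max_i\overline r_i$ and $\Lambda(m,\infty)\to\chi$.
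As $m\to\infty$, $\Lambda(m,0)\to\sum_iq_i\overline r_i$ and
$\Lambda(m,\infty)\to\sum_i\overline{p_ir_i}$.
\end{propo}

\begin{proof}
Fix $R$ and $L$ as in \eqref{sum}. By \eqref{diag}, $\lambda(R+mL)\to\max_ir_i$
as $m\to0$. By \eqref{sum}, $|\lambda(R+mL)|\le\max_i|r_i|$. Dividing the
eigenvalue equation by $m$ then shows that every limit point of $v(R+mL)$ as
$m\to\infty$ lies in $\Delta\cap\ker L$. Thus
$\lambda(R+mL)\to\langle r,v(L)\rangle$. Apply these two limits to
$(\overline R,\overline L)$, and to $(R(\tau),L(\tau))$ with dominated
convergence.
\end{proof}

\subsection{The DIG phenomenon}

\begin{theorem}\label{DIG}
We have $\sup_{m,T>0}\Lambda(m,T)=\chi$. In particular, when all patches are
sinks, DIG occurs if and only if $\chi>0$.
\end{theorem}

\begin{proof}
The supremum is at most $\chi$ by \eqref{upper}. By item 2 of Theorem
\ref{limits} and \eqref{diag}, it is at least
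$\chi-m\sup_{i,\tau}|\ell_{ii}(\tau)|$ for every $m>0$.
\end{proof}

\subsection{Stochastic environment}\label{SE}

This extension is not used in the periodic case. We replace Hypotheses \ref{H1}
and \ref{H2} by the following one, and a bar now denotes the expectation at
$\tau=0$.

\begin{hyp}\label{H3}
The process $(R(\tau),L(\tau))_{\tau\in\mathbb R}$ is bounded, jointly
measurable, stationary and ergodic, and $L(0)$ is almost surely irreducible.
\end{hyp}

The Furstenberg--Kesten theorem \cite[Chapter 3]{Arnold} states that
$\frac1t\ln\|\Phi(t)\|$ then converges almost surely to a constant, which we
again call $\Lambda(m,T)$. Since $\Phi(t)$ is nonnegative, this constant is also
the limit of $\frac1t\ln|x(t)|$ when $x(0)\gg0$. The positivity argument of
Section \ref{P1} applies to almost every path and extends this to $x(0)>0$.

\begin{theorem}\label{random}
Under Hypothesis \ref{H3}, items 1, 2 and 4 of Theorem \ref{limits}, Proposition
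\ref{double} and Theorem \ref{DIG} remain true, with $\chi=\mathbb E\max_ir_i(0)$.
\end{theorem}

\begin{proof}
See Section \ref{P5}.
\end{proof}

This contains \cite[Theorem 13]{BLSS}, where the environment is a uniquely
ergodic Feller process and the migration matrices are irreducible. Indeed, the
exponent there does not depend on the initial state of the environment
\cite[Proposition 1]{BLSSnote}, so it can be computed under the stationary law,
which is ergodic.

\section{Proofs of the main results}\label{Proofs}

\subsection{Proof of Proposition \ref{growth}}\label{P1}

Adding $aI$ to $A$ multiplies solutions by $e^{at}$, so to prove positivity we
may assume that $A$ has nonnegative entries. If $x(0)>0$, Picard iteration shows
that each $x_i$ is nonnegative and nondecreasing. Hence the nonempty set
$S(t)=\{i:x_i(t)>0\}$ is nondecreasing. If $S(t_1)$ were a proper subset for some
$t_1>0$, then $S(t)$ would equal a fixed proper subset $S$ on some open interval.
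There, $0=x_i'=m\sum_{j\in S}\ell_{ij}x_j$ for all $i\notin S$, contrary to
Hypothesis \ref{H2}. Thus $x(t)\gg0$ for $t>0$.

In particular $\Phi(T)$ has positive entries. The solution $x^*$ starting from
its Perron vector satisfies $x^*(t+T)=\mu x^*(t)$, so $e^{-\Lambda t}x^*(t)$ is
periodic, continuous and $\gg0$. A solution with $x(0)>0$ lies between two
positive multiples of $x^*$ at time $T$, and therefore at all later times. This
gives $\frac1t\ln x_i(t)\to\Lambda$. Integrating \eqref{total} along $x^*$ over
$[0,T]$ gives \eqref{formula}. \qed

\subsection{A lemma on positive solutions}\label{P2}

\begin{lem}\label{key}
Let $B$ be an irreducible Metzler matrix. Let $B_k$ be measurable matrix
functions on $(-\infty,0]$, with $\|B_k(t)\|\le K$ for all $k$ and $t$, such that
\begin{equation}\label{means}
\lim_{k\to\infty}\frac1s\int_{-s}^0B_k(t)\,dt=B\qquad\mbox{for every }s>0 .
\end{equation}
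Let $y_k'=B_ky_k$ with $y_k(0)\in\Delta$, and suppose that for each $s>0$ we have
$y_k(-s)\ge0$ for all large $k$. Then $y_k(0)\to v(B)$.
\end{lem}

\begin{proof}
Since $\Delta$ is compact, we may assume that $y_k(0)\to\xi\in\Delta$, and we
must show that $\xi=v(B)$. Put $Z_k(t)=\int_0^t(B_k-B)$. By \eqref{means},
$Z_k\to0$ pointwise. On each interval $[-s,0]$, the functions $Z_k$ and $y_k$ are
uniformly bounded, the latter by $e^{Ks}$. The product rule gives
$$
\frac{d}{dt}\Big[e^{-tB}(I-Z_k)y_k\Big]=e^{-tB}(BZ_k-Z_kB_k)y_k .
$$
Integrating over $[-s,0]$ and using dominated convergence, we get
$y_k(0)-e^{sB}y_k(-s)\to0$. Hence
$$e^{-sB}\xi=\lim_k y_k(-s)\ge0\qquad\mbox{for every }s>0 .$$

Let $\lambda=\lambda(B)$ and $v=v(B)$, and let $w\gg0$ be the left eigenvector in
Theorem \ref{PF}. The vectors $z_s=e^{-s(B-\lambda I)}\xi$ are nonnegative and
satisfy $\langle w,z_s\rangle=\langle w,\xi\rangle$, so they are bounded. As
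$s\to\infty$, \eqref{projection} therefore gives
$$\xi=e^{s(B-\lambda I)}z_s=\langle w,z_s\rangle v+o(1)
=\langle w,\xi\rangle v+o(1).$$
Thus $\xi$ is a multiple of $v$. Both lie in $\Delta$, so $\xi=v$.
\end{proof}

\subsection{Proof of Theorem \ref{limits}, items 1, 2 and 4}\label{P3}

Let $\langle M\rangle_h$ denote the mean of a function $M$ over $[\tau-h,\tau]$.
Fix $\tau$ such that $L(\tau)$ is irreducible and
$\langle R\rangle_h\to R(\tau)$, $\langle L\rangle_h\to L(\tau)$ as $h\to0$.
Almost every $\tau$ qualifies, by Lebesgue's differentiation theorem. (Under the
hypotheses of \cite{BLSS}, every continuity point does.) By periodicity,
$\langle A\rangle_h\to\overline A$ as $h\to\infty$.

For $c>0$, the function $y(t)=x^*(T\tau+t/c)/|x^*(T\tau)|$ is positive, equals
$\theta(\tau)$ at $t=0$, and solves
$$y'=\frac1c\,A\Big(\tau+\frac t{cT}\Big)y .$$
The mean of this coefficient over $[-s,0]$ is $\frac1c\langle A\rangle_h$, with
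$h=s/(cT)$. Along any sequence of parameters in one of the three regimes below,
the coefficient is uniformly bounded and \eqref{means} holds with the indicated
matrix $B$:
$$
\begin{array}{c|c|c|c|c}
\mbox{regime}&c&h&\mbox{mean over }[-s,0]&B\\ \hline
T\to0&1&\to\infty&\langle A\rangle_h&\overline A\rule{0pt}{2.6ex}\\
T\to\infty&1&\to0&\langle A\rangle_h&A(\tau)\\
m\to\infty&m&\to0&\langle R\rangle_h/m+\langle L\rangle_h&L(\tau)
\end{array}
$$
Lemma \ref{key} gives $\theta(\tau)\to v(B)$ for almost every $\tau$. By
\eqref{formula} and dominated convergence, $\Lambda(m,T)$ tends, respectively, to
$$
\big\langle\overline r,v(\overline A)\big\rangle,\qquad
\int_0^1\big\langle r(\tau),v(A(\tau))\big\rangle\,d\tau,\qquad
\int_0^1\big\langle r(\tau),p(\tau)\big\rangle\,d\tau .
$$
By \eqref{sum}, these are the limits in items 1, 2 and 4. \qed

\subsection{Proof of Theorem \ref{limits}, item 3}\label{P4}

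This limit is regular, and we argue as in \cite{BLSS}. By Gronwall's inequality,
$\Phi(T)\to{\rm diag}(e^{T\overline r_1},\dots,e^{T\overline r_n})$ as $m\to0$.
The spectral radius is a continuous function of the matrix, so
$\frac1T\ln\mu\to\max_i\overline r_i$. \qed

\medskip
This completes the proofs in the periodic case.

\subsection{Proof of Theorem \ref{random}}\label{P5}

Let $\theta^u=x(0)/|x(0)|$, where $x$ is the solution with
$x(-u)=(1,\dots,1)^\top$, and let $f(u)=\mathbb E\langle r(0),\theta^u\rangle$.
By \eqref{total}, dominated convergence and stationarity,
\begin{equation}\label{cesaro}
\Lambda(m,T)=\lim_{U\to\infty}\frac1U\int_0^Uf(u)\,du .
\end{equation}
In particular $\Lambda(m,T)\le\chi$.

Take $\tau=0$ in Section \ref{P3}. Almost surely, $\langle R\rangle_h$ and
$\langle L\rangle_h$ tend to $\overline R$ and $\overline L$ as $h\to\infty$, by
Birkhoff's ergodic theorem. They also tend to $R(0)$ and $L(0)$ as $h\to0$,
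because the conclusion of Lebesgue's theorem transfers to $\tau=0$ by Fubini's
theorem and stationarity. Let $(m_k,T_k)$ be a sequence in one of the three
regimes, with corresponding functions $f_k$, and let $u_k\to\infty$. Rescale the
solution started at $-u_k$ as in Section \ref{P3}. It is nonnegative on
$[-cu_k,0]$, so Lemma \ref{key} gives $\theta^{u_k}\to v(B)$ almost surely. Hence
$$f_k(u_k)\to\mathbb E\langle r(0),v(B)\rangle .$$
By \eqref{cesaro}, we can choose $u_k\ge k$ with
$f_k(u_k)\ge\Lambda(m_k,T_k)-1/k$, and we can also choose $u_k\geq k$ with
$f_k(u_k)\le\Lambda(m_k,T_k)+1/k$. Therefore
$\Lambda(m_k,T_k)\to\mathbb E\langle r(0),v(B)\rangle$, which by \eqref{sum}
gives items 1, 2 and 4. The proofs of Proposition \ref{double} and Theorem
\ref{DIG} are unchanged. \qed

\section{Discussion}\label{Discussion}

The proof in \cite{BLSS} uses the global stability of a periodic orbit on the
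simplex, an averaging theorem for discontinuous vector fields, and two
applications of Tikhonov's theorem extended across discontinuities. Lemma
\ref{key} takes the place of all these. The saving comes from formula
\eqref{formula}: its integrand is bounded, so it is enough to find the limit of
$\theta(\tau)$ at one $\tau$ at a time. No estimate has to be uniform in $\tau$.
Thus there are no layers to match, no seasons to chain together as in
\cite{MSS,BLSSnet}, and no need to approximate the coefficients or the Perron
vector by more regular functions.

For the same reason, the one-sided limits of $L$ play no role. Take $n=2$, with
$\ell_{12}(\tau)=\tau(2+\sin(1/\tau))$ and $\ell_{21}(\tau)=\tau$ on $(0,1]$.
Hypotheses 1 and 2 of \cite{BLSS} hold, but $p(\tau)$ has no limit as
$\tau\downarrow0$, so the form of Tikhonov's theorem given there does not apply
directly. Section \ref{P3} covers this case without change.

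The table in Section \ref{P3} also explains why the limits $m\to\infty$ and
$T\to0$ do not commute in general. With $c=m$, the window has length $h=s/(mT)$.
If $m\to\infty$ and $mT\to\infty$, then $B=L(\tau)$ and
$\Lambda\to\sum_i\overline{p_ir_i}$. If $m\to\infty$ and $mT\to0$, then
$B=\overline L$ and $\Lambda\to\sum_iq_i\overline r_i$.

Our argument gives no rates of convergence, for which see \cite{MSS} in the
piecewise constant case. We have not revisited the results of \cite{BLSS} on
analyticity, convexity, monotonicity and constant migration. Finally,
irreducibility cannot simply be dropped: the slow limit and the DIG criterion may
fail when only $\overline L$ is irreducible \cite{BLSS,MSS}. That situation is
studied in \cite{BLSSred,BLSSnet}, and a max-plus formula for its slow limit with
constant seasons is reported in \cite{Senge}.

\appendix
\section{The Perron--Frobenius theorem}\label{PFT}

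The following statement is the theorem for irreducible nonnegative matrices
\cite[Chapter 8]{Meyer}, applied to $B+aI$ with $a$ large.

\begin{theorem}\label{PF}
An irreducible Metzler matrix $B$ has a real, algebraically simple eigenvalue
$\lambda=\lambda(B)$ that exceeds the real parts of all its other eigenvalues.
There are unique vectors $v=v(B)\gg0$ and $w\gg0$ with
$$Bv=\lambda v,\qquad w^\top B=\lambda w^\top,\qquad |v|=1,\qquad
\langle w,v\rangle=1 .$$
If $B$ is nonnegative, then $\lambda$ is its spectral radius.
\end{theorem}

The Jordan form of $B$ then gives
\begin{equation}\label{projection}
\lim_{s\to\infty}e^{s(B-\lambda I)}=vw^\top .
\end{equation}

\end{document}
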